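\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\room}{\operatorname{room}}

\title{Tightening the Bounds on Online Load Balancing of Temporary Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online load balancing of temporary jobs. Each job is assigned to a machine on arrival, cannot be moved, and leaves at an unknown time. The goal is to minimize the peak load. For related machines with arbitrary speeds, we give a deterministic polynomial-time algorithm with competitive ratio $(1+\sqrt{e/(e-1)})^2<5.098$, and we prove that no algorithm has ratio below $4$. The previous bounds were $3$ and $6+2\sqrt5\approx10.47$, due to Azar et al.~\cite{AKPPW97} and to Bar-Noy, Freund, and Naor~\cite{BFN00}. For a linear hierarchy of servers we determine the optimal ratio exactly: it is $4$ for unit jobs and $5$ for jobs of arbitrary size. This closes the gaps $[3,4]$ and $[3,5]$ left in~\cite{BFN01}. All our lower bounds hold for randomized algorithms, even when the optimal peak load is announced in advance.
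\end{abstract}

\section{Introduction}\label{sec:intro}

Load balancing is among the oldest problems in the theory of online algorithms~\cite{Gra66,Aza98}. Jobs appear one at a time, and a dispatcher must commit each of them to a machine before seeing the next. The dispatcher is judged by its \emph{competitive ratio}, which compares the largest load it creates with the largest load in a best assignment chosen with hindsight.

Two basic models describe machines of unequal power. On \emph{related machines}, any machine can run any job, but the load that the job creates is inversely proportional to the machine's speed. In a \emph{linear hierarchy}, the machines, called servers, are equally fast but are ranked by capability, and each job names the weakest server that can run it. In both models the dispatcher has to save the strong machines for demanding jobs without overloading the weak ones.

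In many applications the jobs are \emph{temporary}. A call holds bandwidth until it ends, and a virtual machine occupies its host until it is shut down. The duration is rarely known at the outset. Departures make the problem harder, because the jobs that were placed well may leave while those that were placed badly remain.

Constant competitive ratios for temporary jobs have been known in both models for about twenty-five years, but the optimal constants have remained open. For related machines, the known upper and lower bounds differ by a factor of more than three. For hierarchies, it has not been known whether the algorithms of~\cite{BFN01} are optimal, or whether jobs of different sizes are harder than unit jobs.

This paper answers both questions about hierarchies and removes most of the gap for related machines. The upper bound uses a multiscale packing argument resembling one recently introduced for the fair division of chores~\cite{NER26}. It needs no doubling of a guessed optimum and no rounding of speeds. The three lower bounds come from a single adversary, which sweeps from the weak machines to the strong ones and leaves one unit of work behind in each round.

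\section{Related work and our contribution}

\subsection{Related work}

We discuss the results on maximum load that are closest to ours, and refer to~\cite{Aza98} for a survey.

\paragraph{Permanent jobs.}
Aspnes et al.~\cite{AAFPW97} obtained ratio $8$ on related machines. Their algorithm puts each job on the slowest machine where it fits under a threshold, a rule known as \emph{Slow-Fit}, and doubles the threshold when necessary. Berman, Charikar, and Karpinski~\cite{BCK00} improved the ratio to $3+\sqrt8\approx5.828$, and to $4.311$ with randomization. Very recently, Chen and Xiao~\cite{CX26} gave a deterministic ratio of about $4.857$ and a randomized lower bound of $e$. For linear hierarchies, Bar-Noy, Freund, and Naor~\cite{BFN01} showed that the optimal ratio for unit jobs is $e$, and gave ratio $e+1$ for arbitrary sizes.

\paragraph{Temporary jobs.}
On $m$ identical machines the optimal deterministic ratio is $2-1/m$~\cite{AE04}. With arbitrary assignment restrictions it is $\Theta(\sqrt m)$~\cite{ABK94,AKPPW97}. For related machines, Azar, Kalyanasundaram, Plotkin, Pruhs, and Waarts~\cite{AKPPW97} proved that Slow-Fit has ratio $5$ if the optimum is known, and hence ratio $20$ by doubling. They also proved a deterministic lower bound of $3-o(1)$. Bar-Noy, Freund, and Naor~\cite{BFN00} lowered the upper bound to $6+2\sqrt5$, and to $9.572$ with randomization. For linear hierarchies, the same authors~\cite{BFN01} gave deterministic ratios $4$ for unit jobs and $5$ for arbitrary sizes, together with a lower bound of $3$. To our knowledge, these are the best bounds prior to this work; see Table~\ref{tab:results}.

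\begin{table}[t]
\centering\small
\begin{tabular}{@{}llcc@{}}
\toprule
Model & Work & Upper bound & Lower bound\\
\midrule
Related machines & Azar et al.~\cite{AKPPW97} & $20$ & $3$\\
 & Bar-Noy--Freund--Naor~\cite{BFN00} & $10.47$ ($9.572$ rand.) & ---\\
 & \textbf{This work} & $\mathbf{5.098}$ & $\mathbf 4$\\
\midrule
Hierarchy, unit jobs & Bar-Noy--Freund--Naor~\cite{BFN01} & $4$ & $3$\\
 & \textbf{This work} & --- & $\mathbf 4$\\
\midrule
Hierarchy, any sizes & Bar-Noy--Freund--Naor~\cite{BFN01} & $5$ & $3$\\
 & \textbf{This work} & --- & $\mathbf 5$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios for temporary jobs. The new upper bound is deterministic, and the new lower bounds also hold for randomized algorithms.}
\label{tab:results}
\end{table}

\subsection{Our contribution}

We obtain the following results for temporary jobs of unknown duration.
\begin{enumerate}
\item On related machines, Slow-Fit is $5.098$-competitive when its threshold is recomputed from the jobs currently present. If the optimum is known, the ratio is $4.582$. If distinct speeds differ by a factor of at least $M$, the ratio is $4+O(1/M)$.
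\item No algorithm, deterministic or randomized, has ratio below $4$ on related machines, however widely the speeds are separated. On linear hierarchies, no algorithm has ratio below $4$ for unit jobs or below $5$ for arbitrary sizes.
\end{enumerate}
Thus the problem is settled for linear hierarchies, and for related machines in the limit of widely separated speeds. For arbitrary speeds we do not determine the optimal ratio, but confine it to $[4,\,5.098]$.

The integration over thresholds in the upper bound has a parallel in the work of Nguyen, Elbassioni, and Rothe~\cite{NER26} on weighted maximin shares. In a packing of whole items, the items above a size threshold can only occupy large bins. They write this inequality for a continuum of thresholds, keep the correction terms of the form ``threshold times count'', and integrate so that these terms cancel. Our lower-bound instance for related machines also resembles their layered instance, with geometrically growing groups and blocks of equal total size. Other ingredients are older. Slow-Fit, and the comparison of the fastest machines with a larger set of proportional total speed, come from~\cite{AAFPW97,AKPPW97}. Releasing jobs and deleting the well-placed ones is the standard way to prove lower bounds for temporary jobs~\cite{ABK94,AKPPW97,BFN01}. The passage to randomized algorithms by repeated guessing follows Azar and Epstein~\cite{AE04}.

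\section{Preliminaries}\label{sec:prelim}

An instance consists of $m$ machines and a finite sequence of events $t=1,2,\ldots$, each of which is the arrival or the departure of one job. Job $j$ has a \emph{size} $p_j>0$, revealed on arrival. We write $J_t$ for the set of jobs that are active just after event $t$. A job is assigned to one machine on arrival and stays there until it departs. The \emph{work} on a machine is the total size of its active jobs, and its \emph{load} is its work divided by its speed.

Related machines have speeds $s_1\ge\dots\ge s_m>0$. We put $s_{m+1}=0$, $S_0=0$, and $S_k=s_1+\dots+s_k$. For $M>1$, the speeds are \emph{$M$-separated} if $s_i>s_{i+1}$ implies $s_i\ge Ms_{i+1}$. In a linear hierarchy all speeds are $1$, and each job has a \emph{level} $\ell\in\{1,\ldots,m\}$ that restricts it to servers $1,\ldots,\ell$.

\begin{definition}[Competitive ratio]
The \emph{cost} of an assignment is the largest load of any machine at any time. Let $\OPT$ be the least cost of an offline assignment, which likewise never moves a job. An online algorithm is \emph{$R$-competitive} if, for each set of machines, there is a constant $b$ such that its expected cost is at most $R\cdot\OPT+b$ on every event sequence fixed in advance.
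\end{definition}

Our upper bounds have $b=0$, and our lower bounds allow any $b$. The algorithm for related machines uses only the following property of the optimum. Call $T\ge0$ \emph{admissible} for a set $J$ of jobs if
\begin{equation}\label{eq:packing}
\sum_{j\in J:\ p_j>Ts_{k+1}}p_j\ \le\ TS_k\qquad(1\le k\le m).
\end{equation}
The case $k=m$ says that the total size is at most $TS_m$. Let $p_{(1)}\ge p_{(2)}\ge\cdots$ be the sizes in $J$, and define
\begin{equation}\label{eq:tau}
\tau(J)=\max_{1\le k\le m}\ \max_{1\le l\le|J|}\ \min\Bigl\{\frac{p_{(l)}}{s_{k+1}},\ \frac{p_{(1)}+\dots+p_{(l)}}{S_k}\Bigr\},
\end{equation}
where division by zero gives $+\infty$ and $\tau(\emptyset)=0$. Bounds of this form are standard; see, for example,~\cite{AT01}.

\begin{lemma}[Admissible estimates]\label{lem:admissible}
A number $T\ge0$ is admissible for $J$ if and only if $T\ge\tau(J)$. Moreover, $\tau(J_t)\le\OPT$ for every $t$.
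\end{lemma}
\begin{proof}
Inequality~\eqref{eq:packing} fails for $k$ exactly when some $l$ satisfies both $p_{(l)}>Ts_{k+1}$ and $p_{(1)}+\dots+p_{(l)}>TS_k$. This proves the first claim. An optimal assignment puts every job larger than $\OPT\cdot s_{k+1}$ on one of the first $k$ machines, and these machines never hold more work than $\OPT\cdot S_k$. Hence $\OPT$ is admissible for every $J_t$.
\end{proof}

\section{A 5.098 upper bound for related machines}\label{sec:upper}

For $\eta>1$ and $\mu>1$, define
\[
\alpha(\eta,\mu)=\frac{\mu\,\bigl(1+\eta(\mu-1)\bigr)}{\mu-1}.
\]
This is the ratio that our analysis gives when it compares two sets of machines whose total speeds differ by a factor of $\mu$. The constant $\eta$ will come from the integration over scales.

\begin{lemma}\label{lem:alpha}
The minimum of $\alpha(\eta,\mu)$ over $\mu>1$ is $(1+\sqrt\eta)^2$, attained at $\mu=1+1/\sqrt\eta$. For $\eta=e/(e-1)$ it equals $5.0975\ldots$
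\end{lemma}

The calculation is in the appendix. The main result of this section is the following.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\eta=e/(e-1)$. For temporary jobs on related machines, Algorithm~\ref{alg:slowfit} has the following guarantees.
\begin{enumerate}
\item[(i)] With $R=(1+\sqrt\eta)^2<5.098$ and $T_t=\tau(J_t)$, its cost is at most $R\cdot\OPT$.
\item[(ii)] If a number $T\ge\OPT$ is given, then with $R=3+\eta<4.582$ and $T_t=T$, its cost is at most $RT$.
\end{enumerate}
If the speeds are $M$-separated, both guarantees also hold when $R$ is computed from $\eta=1+1/M$. The algorithm is deterministic and takes polynomial time per event.
\end{theorem}

\paragraph{An overview of the algorithm.}
The algorithm is Slow-Fit with threshold $RT_t$. In case~(i) the estimate $T_t$ depends only on the active jobs, so it may fall as well as rise. We show that, for every $k$, the first $k$ machines always carry a small average load. To this end we split their jobs at a size threshold. The large jobs are bounded by~\eqref{eq:packing}. The most recent small job was rejected by all slower machines, so those machines were nearly full when it arrived. The inductive bound for a longer prefix then leaves little space for small jobs. In case~(i) the parameters make the estimate at that earlier time drop out, which is why no doubling is needed. What remains is a correction term, equal to the threshold times a number of machines. Integrating over all thresholds cancels this number.

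\begin{algorithm}[ht]
\caption{Slow-Fit with a floating threshold}\label{alg:slowfit}
\begin{algorithmic}[1]
\Require Speeds $s_1\ge\dots\ge s_m$, a factor $R$, and optionally a bound $T\ge\OPT$
\For{each event $t$}
\State Set $T_t\gets T$ if $T$ is given, and $T_t\gets\tau(J_t)$ otherwise.
\If{a job $j$ arrives}
\State Let $W_i$ be the current work on machine $i$, for $1\le i\le m$.
\State Assign $j$ to the largest index $i$ with $W_i+p_j\le RT_ts_i$.
\State If there is no such index, assign $j$ to machine $1$.\label{line:fallback}
\Else
\State Remove the departing job from its machine.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Bounding the work on the fastest machines}

\subsubsection{Parameters and profiles}

We treat both cases of Theorem~\ref{thm:upper} together, with the following parameters.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
 & $R$ & $\mu$ & $c$ & $\Delta$\\
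\midrule
Case (i) & $(1+\sqrt\eta)^2$ & $1+1/\sqrt\eta$ & $1+\sqrt\eta$ & $0$\\
Case (ii) & $3+\eta$ & $2$ & $2$ & $\eta-1$\\
\bottomrule
\end{tabular}
\end{center}
In both cases,
\begin{equation}\label{eq:parameters}
1<\mu\le c\le R,\qquad \Delta=R(\mu-1)-c\mu\ge0,\qquad c+\Delta=1+\eta(\mu-1).
\end{equation}
Moreover, $T_t$ is admissible for $J_t$ by Lemma~\ref{lem:admissible}, and the product $\Delta T_t$ does not depend on $t$.

We identify machine $i$ with the interval $[S_{i-1},S_i)$. For $x$ in this interval, let $s(x)=s_i$, and let $L_t(x)$ be the load of machine $i$ just after event $t$. For $0\le y\le z\le S_m$, define
\[
A_t(y)=\int_0^yL_t(x)\dd x,\qquad N(y,z)=\int_y^z\frac{\dd x}{s(x)}.
\]
Then $A_t(S_k)$ is the work on the first $k$ machines, and $A_t$ is affine between consecutive points $S_k$. The quantity $N(y,z)$ is the number of machines in $[y,z)$, with the two end machines counted fractionally.

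\subsubsection{What a placement reveals about the slower machines}

\begin{lemma}[Rejection inequality]\label{lem:reject}
Let $k\ge1$ and $y=S_k<z\le S_m$, and suppose that $A_t(z)\le cT_tz$ for all $t$. If job $j$ is assigned to one of the first $k$ machines at event $t'$, then
\[
A_{t'}(y)<p_jN(y,z)-T_{t'}\bigl(R(z-y)-cz\bigr).
\]
\end{lemma}
\begin{proof}
Job $j$ did not fit on any machine $i>k$, and event $t'$ does not change the loads of these machines. Hence $L_{t'}(x)>RT_{t'}-p_j/s(x)$ for all $x\in[y,z)$. Integration gives
\[
A_{t'}(z)-A_{t'}(y)>RT_{t'}(z-y)-p_jN(y,z).
\]
Now use $A_{t'}(z)\le cT_{t'}z$.
\end{proof}

\subsubsection{One packing inequality for every threshold}

\begin{lemma}[Inequality at every scale]\label{lem:scales}
Let $k\ge1$, $y=S_k$, and $z=\mu y\le S_m$, and suppose that $A_t(z)\le cT_tz$ for all $t$. Then, for every $t$ and every $x\in[y,z)$,
\begin{equation}\label{eq:scales}
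A_t(y)\le T_t\cdot\max\bigl\{x,\ x+s(x)N(y,z)-\Delta y\bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
Consider the jobs of $J_t$ on the first $k$ machines. Call such a job \emph{large} if its size exceeds $T_ts(x)$, and \emph{small} otherwise. Let $i\ge k+1$ be the machine containing $x$. By~\eqref{eq:packing} with index $i-1$, the large jobs have total size at most $T_tS_{i-1}\le T_tx$. If there is no small job, we are done.

Otherwise, let $j$ be the small job that arrived last, say at event $t'\le t$. Every small job arrived no later than $t'$ and is still active after $t$. So all of them were on the first $k$ machines just after $t'$, and their total size is at most $A_{t'}(y)$. Since $R(z-y)-cz=\Delta y$, Lemma~\ref{lem:reject} gives
\[
A_{t'}(y)<p_jN(y,z)-\Delta T_{t'}y\le T_t\bigl(s(x)N(y,z)-\Delta y\bigr).
\]
The last step uses $p_j\le T_ts(x)$ and $\Delta T_{t'}=\Delta T_t$. Adding the bounds for large and small jobs proves~\eqref{eq:scales}.
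\end{proof}

\subsubsection{Cancelling the correction term}

A larger $x$ increases the first term of $x+s(x)N(y,z)$ and decreases the second. The next lemma shows that no choice of speeds makes the sum large for every $x$.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $\eta=e/(e-1)$, or let the speeds be $M$-separated and $\eta=1+1/M$. For all $0\le y<z\le S_m$, there is an $x\in[y,z)$ with
\[
x+s(x)N(y,z)\le y+\eta(z-y).
\]
\end{lemma}
\begin{proof}
Write $N=N(y,z)>0$ and $a=y+\eta(z-y)>z$. First let $\eta=e/(e-1)$. If the claim fails, then $1/s(x)<N/(a-x)$ for every $x\in[y,z)$. Integrating over $x$ gives
\[
N=\int_y^z\frac{\dd x}{s(x)}<N\int_y^z\frac{\dd x}{a-x}=N\ln\frac{a-y}{a-z}=N\ln\frac{\eta}{\eta-1}=N,
\]
a contradiction.

For $M$-separated speeds, let $x$ be the leftmost point of $[y,z)$ at which $s$ attains its minimum over $[y,z)$. Then $s\ge Ms(x)$ on $[y,x)$ and $s=s(x)$ on $[x,z)$. Therefore
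\[
x+s(x)N\le x+\frac{x-y}{M}+(z-x)\le z+\frac{z-y}{M}=a.\qedhere
\]
\end{proof}

\begin{theorem}[Prefix bound]\label{thm:prefix}
For every $1\le k\le m$ and every $t$, we have $A_t(S_k)\le cT_tS_k$.
\end{theorem}
\begin{proof}
We use downward induction on $k$, proving the claim for all $t$ at once. Put $y=S_k$.

\emph{Case 1: $\mu y\ge S_m$.} This includes the base case $k=m$. All active jobs together have size at most $T_tS_m\le\mu T_ty\le cT_ty$.

\emph{Case 2: $k<m$ and $\mu y<S_{k+1}$.} By the induction hypothesis, Lemma~\ref{lem:reject} applies with $z=S_{k+1}$. Here $N(y,z)=1$, and
\[
R(z-y)-cz=(R-c)z-Ry\ge(R-c)\mu y-Ry=\Delta y\ge0.
\]
If a job $j$ were assigned to one of the first $k$ machines at an event $t'$, we would get $A_{t'}(y)<p_j$. This is impossible, because $A_{t'}(y)$ includes $p_j$. Hence these machines are always empty.

\emph{Case 3: $S_{k+1}\le\mu y<S_m$.} Put $z=\mu y$. This point lies between two consecutive points of $S_{k+1},\ldots,S_m$. The induction hypothesis and linear interpolation therefore give $A_t(z)\le cT_tz$ for all $t$. Choose $x$ as in Lemma~\ref{lem:cancel}. Then $x<\mu y\le cy$, and by~\eqref{eq:parameters},
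\[
x+s(x)N(y,z)-\Delta y\le\bigl(1+\eta(\mu-1)-\Delta\bigr)y=cy.
\]
Lemma~\ref{lem:scales} now yields $A_t(y)\le cT_ty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

By Theorem~\ref{thm:prefix} with $k=1$, the load of machine $1$ just after event $t$ is at most $cT_t\le RT_t$. An assignment made in line~\ref{line:fallback} would raise this load above $RT_t$, so no such assignment is ever made. Thus a job that arrives at event $t$ leaves its machine with load at most $RT_t$. Loads increase only at arrivals, so the cost is at most $R\max_tT_t$. This is at most $R\cdot\OPT$ in case~(i), by Lemma~\ref{lem:admissible}, and it equals $RT$ in case~(ii). Finally, \eqref{eq:tau} can be evaluated with $O(m|J_t|)$ arithmetic operations after sorting the active jobs.\qed

\section{Lower bounds of 4 and 5}\label{sec:lower}

Let $\Gamma_{\rm rel}$ be the infimum of the competitive ratios achievable for temporary jobs on related machines. Define $\Gamma_{\rm unit}$ and $\Gamma_{\rm size}$ in the same way for linear hierarchies with unit jobs and with arbitrary sizes, respectively.

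\begin{theorem}[Optimal ratios]\label{thm:ratios}
For deterministic algorithms, and also for randomized algorithms,
\[
\Gamma_{\rm unit}=4,\qquad\Gamma_{\rm size}=5,\qquad4\le\Gamma_{\rm rel}<5.098.
\]
\end{theorem}

The upper bounds are Theorem~\ref{thm:upper} and the deterministic ratios $4$ and $5$ of~\cite{BFN01}. For completeness, the appendix contains a short proof of the latter two. The lower bounds follow from the next theorem, in which the adversary sees where each job is placed. Section~\ref{sec:random} removes that assumption.

\begin{theorem}\label{thm:adversary}
Let $0<\delta<1$. In each of the following settings, an adaptive adversary achieves the stated bounds with a bounded number of arrivals, whatever placements the algorithm makes.
\begin{enumerate}
\item[(a)] There is a linear hierarchy such that, for every integer $q\ge1$, unit jobs force a cost above $(4-\delta)q$ while $\OPT\le q$.
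\item[(b)] For every integer $M\ge4$, there are related machines with $M$-separated speeds on which a cost above $4-\delta$ is forced while $\OPT\le1$.
\item[(c)] There is a linear hierarchy on which jobs of two sizes force a cost above $5-\delta$ while $\OPT\le1$.
\end{enumerate}
\end{theorem}

\paragraph{An overview of the construction.}
The machines are arranged in $n$ stations of total speed $1$ each, and the rounds are numbered downward from $n$. In round $x$ the adversary releases $x$ units of work that only the first $x$ stations can run. It retains one unit that the algorithm has put on strong stations, and lets the rest depart. Offline, the retained unit sits on station $x$, which no later round needs. Online, it obstructs later rounds.

To see where the constant $4$ comes from, suppose that the unit retained in each round $x$ lies near station $x/\lambda$. In round $x$, the stations between $x/\lambda$ and $x$ then hold $(\lambda-1)x$ old units and $x$ new ones. Their average load is $\lambda^2/(\lambda-1)\ge4$. With less capacity than this, the adversary can increase $\lambda$ slowly until the strongest stations overflow. For part~(c), a load limit below $5$ still allows only four jobs of size $1$ per server. This is exactly the critical capacity, and a second job size supplies the small extra pressure that is needed.

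\subsection{Stations, rounds, and retained work}

A \emph{station} is a single server in parts~(a) and~(c), and a group of equally fast machines in part~(b). Fix a load limit $\Lambda$. An \emph{overload} occurs when the load of some machine exceeds $\Lambda$. The adversary releases jobs in batches and stops after any batch that causes an overload.

Between rounds, the only active jobs are the retained ones. Let $k_i$ be the retained work on station $i$ in the algorithm's assignment. Given a number $C$, write
\[
F(v)=\sum_{i\le v}k_i,\qquad\room(v,x)=\sum_{i=v+1}^x(C-k_i)=C(x-v)-F(x)+F(v).
\]

\begin{definition}[Round procedure]\label{def:round}
A \emph{$(C,\beta)$-procedure} is a way of playing round $x$ with a target $v$, for integers $1\le v<x$ with $\room(v,x)<\beta x-1$. Provided that all earlier rounds used the same procedure, it has the following properties.
\begin{enumerate}
\item[(P1)] Either an overload occurs, or the round retains exactly one new unit of work, all of it on stations $1,\ldots,v$, and afterwards $k_i\le C$ for all $i$.
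\item[(P2)] The jobs released in the round have an offline assignment to stations $1,\ldots,x$ in which they never create a load above $1$, and in which the retained ones are on station $x$.
\end{enumerate}
\end{definition}

Rounds are played in decreasing order of $x$. When round $x$ begins, the offline assignments from~(P2) have all active jobs on stations beyond $x$. These assignments can therefore be combined, and $\OPT\le1$ for the whole sequence.

\subsection{Forcing an overload}

\begin{lemma}[Sweep]\label{lem:sweep}
Let $C\ge1$ and $\beta>(\sqrt C-1)^2$. There is an $n$, depending only on $C$ and $\beta$, such that an adversary with a $(C,\beta)$-procedure forces an overload on $n$ stations within $n$ rounds.
\end{lemma}
\begin{proof}
By continuity, there is an $\varepsilon\in(0,1/2)$ with
\begin{equation}\label{eq:epsilon}
\bigl(\sqrt C-\sqrt{1-2\varepsilon}\bigr)^2\le\beta-2\varepsilon.
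\end{equation}
Let $x_0=\lceil1/\varepsilon\rceil$, and choose an integer $n>x_0e^{C/\varepsilon}$. For $1\le v\le n$, define
\[
\lambda(v)=1+\varepsilon\ln\frac nv,\qquad f(v)=v\lambda(v).
\]
Suppose that no overload occurs. We show that the adversary can establish, successively for $x=n,n-1,\ldots,x_0$, the statement
\[
I(x):\qquad F(v)\ge f(v)-x\quad\text{for all integers }1\le v\le x.
\]
Initially $F=0$. Since $\ln(n/v)\le n/v-1$, we have $f(v)\le n$, so $I(n)$ holds.

Assume $I(x)$ for some $x>x_0$. If $I(x-1)$ already holds, round $x$ is skipped. Otherwise, let $v\le x-1$ be the smallest positive integer with
\begin{equation}\label{eq:target}
F(v)<f(v)-x+1.
\end{equation}
We check that $v$ is a valid target. Put $r=x/v>1$. Since $F(v)\ge0$, inequality~\eqref{eq:target} gives $\lambda(v)>r-1/v$. Also, $f(x)=x\lambda(v)-\varepsilon x\ln r$. Using~\eqref{eq:target} and $F(x)\ge f(x)-x$, we obtain
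\begin{align*}
\room(v,x)&<C(x-v)-f(x)+f(v)+1\\
&=\bigl(C-\lambda(v)\bigr)(x-v)+\varepsilon x\ln r+1\\
&<(C-r)(x-v)+(1+\varepsilon x)(r-1)+1.
\end{align*}
The last line uses $(x-v)/v=r-1$ and $\ln r\le r-1$. Because $\varepsilon x\ge1$, the middle term is at most $2\varepsilon x(r-1)=2\varepsilon r(x-v)$. Substituting $x-v=x(1-1/r)$ gives
\begin{align*}
\room(v,x)&<x\Bigl(1-\frac1r\Bigr)\bigl(C-(1-2\varepsilon)r\bigr)+1\\
&=x\Bigl(C+(1-2\varepsilon)-\frac Cr-(1-2\varepsilon)r\Bigr)+1\\
&\le x\bigl(\sqrt C-\sqrt{1-2\varepsilon}\bigr)^2+1\ \le\ \beta x-1.
\end{align*}
The last line uses the AM--GM inequality, \eqref{eq:epsilon}, and $\varepsilon x\ge1$.

The adversary now plays round $x$ with target $v$. By~(P1), $F(v')$ increases by $1$ for every $v'\ge v$. For $v\le v'\le x-1$, the inequality required by $I(x-1)$ thus follows from $I(x)$. For $v'<v$ it held already, by the choice of $v$, and $F$ never decreases. This proves $I(x-1)$.

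Finally, $I(x_0)$ gives
\[
F(x_0)\ge f(x_0)-x_0=\varepsilon x_0\ln(n/x_0)>Cx_0,
\]
which contradicts $k_i\le C$ for all $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adversary}}

By Lemma~\ref{lem:sweep}, it is enough to give a $(C,\beta)$-procedure with $\beta>(\sqrt C-1)^2$ for each setting. At the end of a round, all of its jobs that are not retained depart. If an overload stops a round, the round retains nothing, and the offline assignments below still apply to the jobs released so far.

\paragraph{(a) Unit jobs on a hierarchy.}
Take $\Lambda=C=4-\delta$ and $\beta=1$. Then $(\sqrt C-1)^2<1$, and $n$ does not depend on $q$. We use jobs of size $1/q$; multiplying all sizes by $q$ gives the stated result.

In round $x$, release $qx$ jobs of level $x$. If there is no overload, servers $v+1,\ldots,x$ receive at most $\room(v,x)<x-1$ units of the new work. Hence more than $q$ new jobs are on servers $1,\ldots,v$, and we retain $q$ of them. The absence of an overload also gives $k_i\le C$, so (P1) holds. For~(P2), put $q$ jobs on each of the first $x$ servers, with the retained ones on server $x$.

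\paragraph{(b) Related machines.}
Take $\Lambda$, $C$, and $\beta$ as in~(a). Station $i$ consists of $M^i$ machines of speed $M^{-i}$. In round $x$, release $xM^x$ jobs of size $M^{-x}$.

One such job on a station $i>x$ creates a load of at least $M>\Lambda$. So, if there is no overload, all new jobs are on the first $x$ stations, and each station holds at most $C$ units of work. As in~(a), more than one unit of new work is on stations $1,\ldots,v$. We retain $M^x$ of these jobs, which gives~(P1). For~(P2), assign $M^x$ jobs to each station $i\le x$, with the retained ones on station $x$. Each machine of station $i$ takes $M^{x-i}$ jobs and has load exactly $1$.

\paragraph{(c) Arbitrary sizes on a hierarchy.}
Choose an integer $q\ge2/\delta$, and take
\[
\Lambda=5-\frac2q,\qquad C=4,\qquad\beta=1+\frac1{4q^2}.
\]
Then $\Lambda\ge5-\delta$ and $\beta>1=(\sqrt C-1)^2$. We use \emph{grains} of size $1/q$ and \emph{blocks} of size $1$. The unit retained in a round will always lie on a single server. Hence every $k_i$ is an integer, and $k_i\le4$ as long as there is no overload. Round $x$ has at most two steps, and all its jobs have level $x$. In verifying~(P1), we assume that no overload occurs.

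\emph{Step 1.} Release $qx$ grains, and let $g_i\le5q-2$ be the number of them placed on server $i$. Call server $i$ \emph{heavy} if $g_i\ge q$, and let $h$ be the number of heavy servers. Then $qx\le(q-1)x+(4q-1)h$, so
\begin{equation}\label{eq:heavy}
h\ge\frac{x}{4q}.
\end{equation}
If one of the servers $1,\ldots,v$ is heavy, retain $q$ of its new grains and end the round.

\emph{Step 2.} Otherwise, put $a_i=\lfloor g_i/q\rfloor$ and $a=\sum_ia_i\le x$. Note that $a_i=0$ for $i\le v$. On each heavy server $i$, leave exactly $qa_i-1$ new grains. All other new grains depart. The number of survivors is $G=qa-h$. Now release
\[
u=x-\lceil G/q\rceil=x-a+\lfloor h/q\rfloor
\]
blocks, and let $u_i$ be the number of them placed on server $i$. The load of server $i$ is at least $k_i+a_i+u_i-1/q$ and at most $5-2/q$. Since $k_i+a_i+u_i$ is an integer, it is at most $4$. If every new block were on servers $v+1,\ldots,x$, then~\eqref{eq:heavy} would give
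\[
\room(v,x)\ge\sum_{i=v+1}^x(a_i+u_i)=a+u=x+\lfloor h/q\rfloor>\beta x-1,
\]
contrary to the assumption on $v$. So some new block is on one of the servers $1,\ldots,v$, and we retain it. This proves~(P1).

\emph{The offline assignment.} List the $qx$ grains, starting with those retained in Step~1 or, if Step~2 is played, with its $G$ survivors. Cut the list into $x$ consecutive groups of $q$ grains, and give one group to each of the first $x$ servers. In Step~2 the survivors occupy exactly $\lceil G/q\rceil$ servers, so each of the $u$ blocks can be given an empty server. No load exceeds $1$, and the retained unit lies on one server. All jobs of the round have level $x$, so we may permute the first $x$ servers to make this server $x$. This proves~(P2) and completes the proof of Theorem~\ref{thm:adversary}.\qed

\subsection{Proof of Theorem~\ref{thm:ratios}}\label{sec:random}

It remains to prove the lower bounds for randomized algorithms on inputs fixed in advance. Take an adversary from Theorem~\ref{thm:adversary}, and let $\gamma\in\{4,5\}$ be the corresponding constant. For any integer $Q\ge1$, we can make it force a cost above $(\gamma-\delta)Q$ with $\OPT\le Q$, on $m$ machines that do not depend on $Q$. In part~(a) we take $q=Q$, and in parts~(b) and~(c) we multiply all sizes by $Q$. Let $D$ bound the number of arrivals.

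A \emph{trial} runs the adversary against guessed placements. After each arrival, the guess is a uniformly random machine among those permitted for the job. When the adversary stops, all active jobs depart. The input consists of $H$ independent trials. Its distribution does not depend on the algorithm. Every outcome has $\OPT\le Q$, because the offline guarantee holds for every sequence of placements.

Fix the random bits of the algorithm. Given everything that precedes it, each guess equals the actual placement with probability at least $1/m$. Hence, given the earlier trials, all guesses in a trial are correct with probability at least $m^{-D}$. The machines are empty when a trial starts, so in that event the algorithm's cost exceeds $(\gamma-\delta)Q$. Choose $H$ with $(1-m^{-D})^H\le\delta$. The expected cost, over both the input and the algorithm's bits, is then at least $(1-\delta)(\gamma-\delta)Q$. Some fixed input therefore has at least this expected cost.

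An $R$-competitive algorithm thus satisfies $(1-\delta)(\gamma-\delta)Q\le RQ+b$. Letting $Q\to\infty$ and then $\delta\to0$ gives $R\ge\gamma$.\qed

\medskip
The argument is unchanged if the algorithm is told $Q$ in advance. One can also ensure that $\OPT=Q$ exactly, by ending the input with jobs that fill every machine to load $Q$. So the lower bounds hold when the optimum is known.

\section{Conclusion}

We determined the optimal competitive ratios for temporary jobs on a linear hierarchy. They are $4$ for unit jobs and $5$ for arbitrary sizes, and neither randomization nor knowledge of the optimum improves them. For related machines we reduced the interval containing the optimal ratio from $[3,\,10.47]$ to $[4,\,5.098]$, and to $[4,\,4.582]$ when the optimum is known.

The main open problem is the exact ratio for arbitrary speeds. By Theorem~\ref{thm:upper}, the ratio tends to $4$ as the speeds become more widely separated. A substantially stronger lower bound must therefore use speeds that are distinct but close. For the upper bound, our proof applies Lemma~\ref{lem:cancel} to each prefix separately, although the speeds that are worst for one prefix need not be worst for its neighbors. Combining the inequalities of overlapping prefixes may give a smaller constant. Finally, our lower bounds use very many machines and, against randomized algorithms, very long inputs. We do not know whether randomization helps on inputs of polynomial length.

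\paragraph{Use of generative AI.}
The text and proofs of this paper were produced by an AI system and have not been independently refereed.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:alpha}]
With $d=\mu-1>0$, the AM--GM inequality gives
\[
\alpha(\eta,\mu)=\frac{(1+d)(1+\eta d)}{d}=1+\eta+\frac1d+\eta d\ge(1+\sqrt\eta)^2,
\]
with equality at $d=1/\sqrt\eta$. For $\eta=e/(e-1)=1.581976\ldots$ we have $\sqrt\eta=1.257766\ldots$, and the minimum is $5.0975\ldots$
\end{proof}

\begin{proof}[Proof that $\Gamma_{\rm unit}\le4$ and $\Gamma_{\rm size}\le5$]
These bounds are due to Bar-Noy, Freund, and Naor~\cite{BFN01}. When a job arrives at event $t$, let $T_t$ be the least number such that every job of $J_t$ has size at most $T_t$ and, for every $k$, the jobs of $J_t$ of level at most $k$ have total size at most $kT_t$. For unit jobs, round $T_t$ up to an integer. In either case $T_t\le\OPT$. Assign the job to the permitted server of largest index whose load is below $4T_t$, or to server $1$ if there is none.

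We claim that, for every $k\ge1$, no job of level at least $2k$ is ever placed on the first $k$ servers. This is vacuous for $2k>m$, and we proceed by downward induction. Suppose that such a placement occurs at event $t$. Each of the servers $k+1,\ldots,2k$ has load at least $4T_t$, so the first $2k$ servers now hold more than $4kT_t$ work. By the claim for $2k$, all their jobs have level below $4k$. This contradicts the definition of $T_t$.

Taking $k=1$ shows that server $1$ receives only jobs of level $1$, so its load never exceeds $\OPT$. A placement of job $j$ on any other server leaves a load below $4T_t+p_j\le5\,\OPT$. For unit jobs, integrality improves this to at most $4T_t\le4\,\OPT$.
\end{proof}

\end{document}
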